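\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf The Kato square root problem on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=M_1\#\cdots\#M_\ell$ be a connected sum of complete manifolds, and let $L=-\mathrm{div}\,A\nabla$ have bounded measurable complex elliptic coefficients. We prove that the homogeneous Kato estimate $\|L^{1/2}u\|_2\sim\|\nabla u\|_2$ holds on $M$ if and only if it holds on every $M_i$, with no assumption on the ends. If moreover the $M_i$ are non-compact, doubling and have Gaussian heat kernel upper bounds, then $\nabla L^{-1/2}$ is bounded on $L^p(M)$, $1<p<2$, whenever $A$ is $p$-elliptic. This range is sharp up to the endpoint.
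\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns square roots of elliptic operators, not necessarily self-adjoint, on a manifold with finitely many ends. A manifold will always be a complete smooth Riemannian manifold of dimension $N\ge2$, without boundary, carrying a measure $\mu$ with smooth positive density. Let $A$ be a measurable field of endomorphisms of the complexified tangent bundle such that
$$\re(A\xi\cdot\bar\xi)\ge\kappa|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,$$
where $\kappa>0$ and the dot is the bilinear extension of the metric. We denote by $L=-\mathrm{div}\,A\nabla$ the operator associated with the form $\fa(u,v)=\int A\nabla u\cdot\overline{\nabla v}\,d\mu$ on $H^1$. Kato's square root problem asks whether
$$D(L^{1/2})=H^1\quad\text{and}\quad\|L^{1/2}u\|_2\sim\|\nabla u\|_2,\qquad\forall\,u\in H^1.\leqno(K)$$
When $(K)$ holds and the volume is infinite, the Riesz transform
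$$T=\nabla L^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty\nabla e^{-tL}\frac{dt}{\sqrt t}$$
is bounded on $L^2$, and the truncated integrals converge strongly.

Property $(K)$ is automatic for self-adjoint $L$, but its abstract version is false \cite{mc72}. On $\rr^N$ it is the theorem of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{ahlmt}. It holds for every $A$ on connected nilpotent Lie groups, by Bandara, ter Elst and McIntosh \cite{bem}, and on $\rr^N$ with an $A_2$ weight, by Cruz-Uribe and Rios \cite{cr}. On more general non-compact manifolds, the results of \cite{mo,bm,amr} are inhomogeneous. They concern $(1+L)^{1/2}$, and do not give the $L^2$-boundedness of $T$ in the absence of a spectral gap.

We now describe our setting. Let $M_1,\dots,M_\ell$ be connected manifolds, and let $K_i\subset M_i$ be compact with non-empty interior. A connected manifold $M$ is a connected sum of the $M_i$ if
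$$M=M_1\#\cdots\#M_\ell=E_0\sqcup E_1\sqcup\cdots\sqcup E_\ell,$$
where the center $E_0$ is compact with non-empty interior, and each open set $E_i$, $i\ge1$, is identified with $M_i\setminus K_i$ by a measure preserving isometry; see \cite{gs}. Given $L$ on $M$, let $L_i$ be any operator of the same type on $M_i$ whose coefficients agree with $A$ on $E_i$. Write $V_i(x,r)$ for the volume of a ball of $M_i$, and $h_{i,t}$ for the heat kernel of its non-negative Laplacian $\Delta_i$. For the $L^p$ theory we shall use the conditions
$$V_i(x,2r)\le CV_i(x,r),\leqno(D)$$
$$h_{i,t}(x,y)\le\frac C{V_i(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big).\leqno(UE)$$
Even under these conditions, $M$ is not doubling if two ends grow at different rates.

Carron, Coulhon and Hassell \cite[Open Problem 8.2]{cch} asked when the boundedness of the Riesz transform passes from the pieces to their connected sum. For the Laplacian, answers were given in \cite{ca,hs}. Jiang, Li and Lin \cite{jll} obtained the range $1<p<2$ for non-collapsed ends with $(D)$, $(UE)$ and a condition on the volume growth; see also \cite{lsw}. Chen, Jiang, Li and Li \cite{cjll} have since proved weak type $(1,1)$ on every complete non-compact manifold, and He \cite{he} has studied the reverse inequality under gluing.

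All these works deal with real symmetric operators. Then the $L^2$ estimate is free and the semigroup is sub-Markovian. A general $L$ has neither property, and we know of no previous result on $(K)$ for connected sums with ends of different growth. Our first theorem settles the gluing question at $p=2$.

\begin{thm}\label{t1}
Let $M=M_1\#\cdots\#M_\ell$. Then $L$ satisfies $(K)$ on $M$ if and only if, for every $i$, the operator $L_i$ satisfies $(K)$ on $M_i$.
\end{thm}

Following \cite{cm,cdr}, we call $A$ \emph{$p$-elliptic} if, for some $c>0$ and almost everywhere,
$$\re\Big(A\xi\cdot\overline{\big(\xi+(1-2/p)\bar\xi\big)}\Big)\ge c|\xi|^2,\qquad\forall\,\xi.$$
This condition is open in $p$. It holds whenever $|1-2/p|<\kappa/\Lambda$, and for all $1<p<\infty$ if $A$ is real, symmetric or not.

\begin{thm}\label{t2}
Let each $M_i$ be non-compact and satisfy $(D)$ and $(UE)$, and let $L$ satisfy $(K)$ on $M$. Suppose that for some $p_0\in[1,2)$,
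\begin{equation}\label{G}
\|e^{-tL}f\|_{p_0}+\sqrt t\,\|\nabla e^{-tL}f\|_{p_0}\le C\|f\|_{p_0},\qquad\forall\,t>0,\ f\in L^2\cap L^{p_0}.
\end{equation}
Then $\nabla L^{-1/2}$ is bounded on $L^p(M)$ for $p_0<p<2$. In particular, it is bounded on $L^p(M)$ if $1<p<2$ and $A$ is $p$-elliptic.
\end{thm}

\begin{cor}\label{c}
Let each $M_i$ be either a non-compact connected nilpotent Lie group, with an invariant metric and Haar measure, or $\rr^N$ with a smooth positive $A_2$ weight. Then every $L$ on $M$ satisfies $(K)$. Its Riesz transform is bounded on $L^p(M)$ for each $p\in(1,2)$ such that $A$ is $p$-elliptic, and hence for all $p\in(1,2)$ if $A$ is real.
\end{cor}

This covers $(\rr^{n_1}\times\mathbb T^{N-n_1})\#\cdots\#(\rr^{n_\ell}\times\mathbb T^{N-n_\ell})$ for arbitrary $1\le n_i\le N$. On $\rr^N$ the Riesz transform is bounded for $2N/(N+2)<p\le2$, whatever the ellipticity constants \cite{bk,hm,au}. No such interval survives gluing.

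\begin{thm}\label{t3}
Let $0<\beta<1$, and let $M_\pm$ be $\rr^2$ with a smooth positive weight equal to $|x|^{\pm2\beta}$ outside a disc. There is a connected sum $M=M_+\#M_-$ with the following property. For every $p_*\in(1,2)$ there is a Hermitian $A$ on $M$ which is $p$-elliptic for all $p\in(p_*,2]$, and whose Riesz transform is unbounded on $L^p(M)$ for all $p\in(1,p_*)$.
\end{thm}

\begin{rem}\rm
(i) In Theorem \ref{t1} the ends may be parabolic, of finite volume, or of exponential growth. Theorem \ref{t2} needs neither non-collapsing nor a prescribed rate of growth.

(ii) By \cite{cmr}, on $\rr^N$ with a weight $w\in A_2$ every Riesz transform is bounded for $2Nr_w/(Nr_w+2)<p\le2$, where $r_w=\inf\{r:w\in A_r\}$. On $M_\pm$ this includes $(2+2\beta)/(2+\beta)<p\le2$. Taking $\beta$ small, we see from Theorem \ref{t3} that the analogue of Theorem \ref{t1} fails for every $p\in(1,2)$.

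(iii) The gradient bound in \eqref{G} is necessary in the following sense. If $e^{-tL}$ is uniformly bounded on $L^{p_0}$, it is bounded analytic on $L^p$ for $p_0<p\le2$. The $L^p$-boundedness of $T$ then gives that of $\sqrt t\nabla e^{-tL}=T(tL)^{1/2}e^{-tL}$.

(iv) We prove no endpoint estimate. We also leave open whether the bound on the first term of \eqref{G} implies the bound on the second for larger exponents, as it does on $\rr^N$. The range $p>2$ is excluded already by the Laplacian on $\rr^2\#\rr^2$ \cite{cd99,cch}.
\end{rem}

The main idea of the proof of Theorem \ref{t2} comes from \cite{jll}. To estimate the level set of $Tf$ at height $\lambda$, one discards from each end a neighborhood of the center of measure about $\|f\|_p^p/\lambda^p$. Nearness to the center is thus measured by volume and not by radius. Outside this set, a Calder\'on--Zygmund decomposition and $L^p$ Davies--Gaffney estimates apply. Inside it, \cite{jll} relies on pointwise heat kernel bounds, which complex operators lack. We replace them by an $L^2$ decay estimate and interpolation. For Theorem \ref{t1} we use a spectral counterpart of the same change of scale: the energies are grouped according to the size of the Green function at the center.

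Section 2 collects preliminary facts, and Section 3 contains two estimates for the heat semigroup. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, scales and heights involved, and $a\sim b$ if $a\lesssim b\lesssim a$.

\section{Preliminaries}

\subsection{Quadratic estimates}\label{s21}

Let $\E$ be a closed non-negative quadratic form with dense domain $\V$ in a Hilbert space $\mathcal H$. Let $\fa$ be a sesquilinear form on $\V$ with
\begin{equation}\label{form}
\re\fa(u,u)\gtrsim\E(u),\qquad|\fa(u,v)|\lesssim\E(u)^{1/2}\E(v)^{1/2}.
\end{equation}
We write $L$ both for the associated operator in $\mathcal H$ and for the map $u\mapsto\fa(u,\cdot)$ from $\V$ to its antidual $\V'$. We say that $L$ has the \emph{square root property} if $D(L^{1/2})=\V$ and $\|L^{1/2}u\|^2\sim\E(u)$.

Put $\E_k(u)=\E(u)+k^2\|u\|^2$ and $R_k=(k^2+L)^{-1}$. For $\psi\in\V'$ and $k\ge0$, let $\|\psi\|_{*,k}$ be the least $C\in[0,\infty]$ such that $|\psi(v)|\le C\E_k(v)^{1/2}$ on $\V$, and let $\|\psi\|_*=\|\psi\|_{*,0}$. By the Lax--Milgram lemma and accretivity,
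\begin{equation}\label{LM}
\E_k(R_k\psi)\sim\|\psi\|_{*,k}^2,\qquad\|k^2R_kf\|\le\|f\|\quad(f\in\mathcal H).
\end{equation}
For an interval $I\subset(0,\infty)$ set
$$Q_I(\psi)=\Big(\int_I\|kR_k\psi\|^2\,\frac{dk}k\Big)^{1/2},\qquad Q=Q_{(0,\infty)},$$
and let $Q^*_I$, $Q^*$ be the same quantities for $L^*$. McIntosh's quadratic estimates for maximal accretive operators \cite{mc86} give
\begin{equation}\label{Mc}
\|L^{1/2}u\|\sim Q(Lu),\qquad u\in\V\cap D(L^{1/2}).
\end{equation}
The next lemma is a standard reformulation of the problem.

\begin{lem}\label{lq}
The operator $L$ has the square root property if and only if
$$Q(\psi)+Q^*(\psi)\lesssim\|\psi\|_*,\qquad\forall\,\psi\in\V'.$$
In that case we also have
\begin{equation}\label{Qe}
Q_{(k,\infty)}(\psi)+Q^*_{(k,\infty)}(\psi)\lesssim\|\psi\|_{*,k},\qquad\forall\,k>0,\ \psi\in\V'.
\end{equation}
\end{lem}

\begin{proof}
Assume the first inequality. By \eqref{Mc}, $\|L^{1/2}u\|^2\lesssim\E(u)$ on $D(L)$, and hence on $\V$ by density. The same holds for $L^*$. For $u\in D(L)$ it follows that
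$$\E(u)\lesssim|\ip{L^{1/2}u}{(L^*)^{1/2}u}|\lesssim\|L^{1/2}u\|\,\E(u)^{1/2}.$$
As $D(L)$ is a core for $L^{1/2}$, the square root property follows.

Conversely, assume the square root property. For $u\in D(L^*)$ and $v\in\V$,
$$|\ip{L^{1/2}v}{(L^*)^{1/2}u}|=|\fa(v,u)|\lesssim\|L^{1/2}v\|\,\E(u)^{1/2}.$$
The operators $L$ and $L^*$ have the same kernel, so the ranges of their square roots have the same closure. Thus $\|(L^*)^{1/2}u\|^2\lesssim\E(u)$, first on $D(L^*)$ and then on $\V$. Given $\psi$ and $k$, write $\psi=Lu+k^2u$ with $u=R_k\psi$. By \eqref{Mc} and \eqref{LM},
$$Q_{(k,\infty)}(\psi)\le Q(Lu)+k\|u\|\lesssim\E_k(u)^{1/2}\lesssim\|\psi\|_{*,k}.$$
The same argument applies to $L^*$. This proves \eqref{Qe}, and we let $k\to0$.
\end{proof}

\subsection{Davies--Gaffney estimates and $p$-ellipticity}

\begin{lem}\label{ldg}
For measurable $E,F\subset M$ and $f$ supported in $E$,
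$$\|e^{-tL}f\|_{L^q(F)}+\sqrt t\,\|\nabla e^{-tL}f\|_{L^q(F)}\lesssim e^{-c\,d(E,F)^2/t}\|f\|_q.$$
This holds for $q=2$, and for all $p_0<q\le2$ under \eqref{G}.
\end{lem}

\begin{proof}
We use Davies' method. Let $\varphi=b\min\{d(\cdot,E),d(E,F)\}$ with $b\ge0$. For a large constant $C_0$, the form $\fa(e^{-\varphi}u,e^\varphi v)+C_0b^2\ip uv$ satisfies \eqref{form} with respect to $\|\nabla u\|_2^2+b^2\|u\|_2^2$, uniformly in $b$. Its semigroup is therefore uniformly analytic, and
$$\|e^\varphi e^{-tL}f\|_2+\sqrt t\,\|e^\varphi\nabla e^{-tL}f\|_2\lesssim e^{C_0b^2t}\|f\|_2.$$
Take $b=d(E,F)/(2C_0t)$. The case $q<2$ follows by interpolation with \eqref{G}.
\end{proof}

The following lemma combines the dissipativity computation of \cite{cm,cdr} with the multiplicative inequality of Coulhon and Duong \cite{cd03}.

\begin{lem}\label{lp}
If $1<p<2$ and $A$ is $p$-elliptic, then \eqref{G} holds with $p_0=p$.
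\end{lem}

\begin{proof}
Let $u\in D(L)$, $\epsilon>0$ and $w=(|u|^2+\epsilon^2)^{(p-2)/2}$. Then $wu\in H^1$. Put $\xi=\overline{\operatorname{sgn}u}\,\nabla u$ and $\tau=|u|^2/(|u|^2+\epsilon^2)$. We have
$$A\nabla u\cdot\overline{\nabla(wu)}=w\,A\xi\cdot\overline{\Big((1-\tau)\xi+\frac{\tau p}2\big(\xi+(1-2/p)\bar\xi\big)\Big)}.$$
Hence, uniformly in $\epsilon$,
\begin{equation}\label{diss}
\re\ip{Lu}{wu}\sim|\ip{Lu}{wu}|\sim\int w|\nabla u|^2\,d\mu.
\end{equation}
Let $f\in L^2\cap L^p$. By \eqref{diss}, for $z$ in a small sector around the positive axis, the integral $\int((|u|^2+\epsilon^2)^{p/2}-\epsilon^p)\,d\mu$ is non-increasing along $u=e^{-szL}f$, $s\ge0$. Letting $\epsilon\to0$ gives $\|e^{-zL}f\|_p\le\|f\|_p$. Cauchy's formula then gives $\|tLe^{-tL}f\|_p\lesssim\|f\|_p$.

Now take $u=e^{-tL}f$. Since $|wu|\le|u|^{p-1}$, H\"older's inequality and \eqref{diss} yield
$$\|\nabla u\|_p^2\le\|u\|_p^{2-p}\int_{\{u\ne0\}}|u|^{p-2}|\nabla u|^2\,d\mu\lesssim\|u\|_p\|Lu\|_p\lesssim t^{-1}\|f\|_p^2.\qedhere$$
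\end{proof}

\subsection{Volume growth and local inequalities}

In this subsection, and in Sections 3 and 5, the $M_i$ are non-compact and satisfy $(D)$ and $(UE)$. Fix $o\in E_0$ and put
$$|x|=1+d(o,x),\qquad v(x)=\mu\big(B(x,|x|/2)\big).$$
A ball $B(x,r)$ is called \emph{admissible} if $r\le|x|/2$.

\begin{lem}\label{lg}
There are $D>2$ and $\epsilon>0$ such that the following hold, with $2^*=2D/(D-2)$.

(i) If $B=B(x,r)$ is admissible and $s\le r$, then $\mu(B)\lesssim(r/s)^D\mu(B(x,s))$. Moreover,
$$\|u\|_{2^*}\lesssim\mu(B)^{1/2^*-1/2}\big(r\|\nabla u\|_2+\|u\|_2\big),\qquad\forall\,u\in H^1_0(B).$$

(ii) We have $v(y)\sim v(x)$ for $y\in B(x,|x|/2)$. There are a partition $\{W_\alpha\}$ of $M$ and numbers $\sigma_\alpha\ge1$, $v_\alpha>0$ such that $|x|\sim\sigma_\alpha$ and $v(x)\sim v_\alpha$ on $W_\alpha$, $\mu(W_\alpha)\lesssim v_\alpha$, and
$$\sum_{\alpha:\,v_\alpha\le\gamma}v_\alpha^\theta\le C_\theta\gamma^\theta,\qquad\forall\,\gamma,\theta>0.$$
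In particular, $\mu(\{v\le\gamma\})\lesssim\gamma$.

(iii) For $1\le\sigma\le\tau$ and $u\in H^1(M)$,
$$\|u\|_{L^2(\{|x|\le\sigma\})}\lesssim(\sigma/\tau)^\epsilon\big(\|u\|_2+\tau\|\nabla u\|_2\big).$$
\end{lem}

\begin{proof}
(i) If $|x|$ is large, $B$ is a ball of some $M_i$. Otherwise $B$ lies in a fixed compact set. In both cases the volume estimate holds for large $D$, and the Dirichlet heat kernel of $B$ is at most $C\mu(B)^{-1}(r/\sqrt t)^D$ for $t\le r^2$. Varopoulos' equivalence between such bounds and Sobolev inequalities \cite[Chapter II]{vsc} gives the second assertion.

(ii) Fix $o_i\in K_i$ and write $V_i(r)=V_i(o_i,r)$. Then $v(x)\sim V_i(|x|)$ on $E_i$, and $v\sim1$ on bounded sets. A connected non-compact doubling manifold is reverse doubling, so for some $\delta>0$,
\begin{equation}\label{rd}
V_i(r)/V_i(R)\lesssim(r/R)^\delta,\qquad r\le R.
\end{equation}
As the partition, take $E_0$ with $\sigma_\alpha=v_\alpha=1$, and the sets $\{x\in E_i:2^j\le|x|<2^{j+1}\}$, $j\ge0$, with $\sigma_\alpha=2^j$ and $v_\alpha=V_i(2^j)$. The sum is geometric on each end, by \eqref{rd}.

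(iii) Let $\chi_i$ be a Lipschitz function on $M_i$ that vanishes near $K_i$ and equals $1$ outside a compact set. Let $m$ be the mean of $u$ over $E_0$, and put $u_i=m+\chi_i(u-m)\in H^1(M_i)$. Poincar\'e's inequality on a bounded connected neighborhood of $E_0$ gives $\|\nabla u_i\|_2\lesssim\|\nabla u\|_2$, $\|u_i\|_2\lesssim\|u\|_2$, and
$$\|u\|_{L^2(\{|x|\le\sigma\})}\lesssim\|\nabla u\|_2+\sum_i\|u_i\|_{L^2(B_i)},$$
where $B_i\subset M_i$ is the ball with center $o_i$ and radius $C\sigma$. Take $s=\sqrt{\sigma\tau}$. The spectral theorem gives $\|u_i-e^{-s^2\Delta_i}u_i\|_2\le s\|\nabla u_i\|_2$. By $(UE)$ and $(D)$, we have $|e^{-s^2\Delta_i}u_i|\lesssim V_i(s)^{-1/2}\|u_i\|_2$ on $B_i$. Therefore
$$\|u_i\|_{L^2(B_i)}\lesssim(\sigma/\tau)^{1/2}\tau\|\nabla u\|_2+\big(V_i(\sigma)/V_i(s)\big)^{1/2}\|u\|_2,$$
and \eqref{rd} completes the proof.
\end{proof}

\section{Mapping properties of the heat semigroup}

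In this section we assume \eqref{G}.

\subsection{Data around the center}

\begin{prop}\label{pnear}
Let $p_0<q\le2$. There is $\epsilon>0$ such that, if $\sigma\ge1$ and $f$ is supported in $\{|x|\le\sigma\}$, then
$$\sqrt t\,\|\nabla e^{-tL}f\|_q\lesssim(\sigma/\sqrt t)^\epsilon\|f\|_q,\qquad\forall\,t\ge\sigma^2.$$
\end{prop}

\begin{proof}
Apply Lemma \ref{lg}(iii) to $u=e^{-tL^*/2}h$ with $\tau=\sqrt t$. This gives
$$\|u\|_{L^2(\{|x|\le\sigma\})}\lesssim(\sigma/\sqrt t)^\epsilon\|h\|_2.$$
By duality, $\|e^{-tL/2}f\|_2\lesssim(\sigma/\sqrt t)^\epsilon\|f\|_2$. Composing with $\sqrt t\,\nabla e^{-tL/2}$ proves the case $q=2$. Interpolation with \eqref{G} gives the general case, with a smaller $\epsilon$.
\end{proof}

\subsection{Data away from the center}

For a ball $B$, put $S_0(B)=2B$ and $S_j(B)=2^{j+1}B\setminus2^jB$ for $j\ge1$.

\begin{prop}\label{pfar}
Let $p_0<p<2$ and $m\ge1$. If $B=B(x,r)$ with $r\le|x|/6$, and $b\in L^2$ is supported in $B$, then
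$$\|e^{-mr^2L}b\|_{L^2(S_j(B))}\le C_me^{-c_m4^j}\mu(B)^{1/2-1/p}\|b\|_p,\qquad\forall\,j\ge0.$$
\end{prop}

\begin{proof}
The semigroup is contractive on $L^2$. By interpolation with Lemma \ref{ldg}, it is thus enough to prove
$$\|e^{-r^2L}b\|_2\lesssim\mu(B)^{1/2-1/p_0}\|b\|_{p_0}.$$
We use a local form of Nash's argument. After rescaling the metric and the measure, we may assume that $r=\mu(B)=\|b\|_{p_0}=1$. Let $u(s)=e^{-sL}b$, so that $\|u(s)\|_{p_0}\lesssim1$. Lemma \ref{lg}(i) on $3B$ gives
$$\|w\|_{L^{2^*}(2B)}\lesssim\|\nabla w\|_2+\|w\|_2,\qquad\forall\,w\in H^1(M).$$
Define $\vartheta\in(0,1)$ by $1/2=\vartheta/2^*+(1-\vartheta)/p_0$, and fix an integer $n\ge1/(1-\vartheta)$.

We first bound $u$ outside $2B$. Let $\eta=\min\{1,d(\cdot,B)\}$, $w=\eta^nu$ and $y=\|w\|_2^2$. Ellipticity gives
$$y'=-2\re\fa(u,\eta^{2n}u)\le-\kappa\|\nabla w\|_2^2+C\|\eta^{n-1}u\|_{L^2(2B)}^2.$$
Since $\eta^{n-1}|u|\le|w|^\vartheta|u|^{1-\vartheta}$, the last term is at most $C(\|\nabla w\|_2^2+y)^\vartheta$. By Young's inequality, $y'\le C(y+1)$. As $y(0)=0$, we get $y\lesssim1$ on $[0,1]$.

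Next let $Y=\|u\|_2^2$. On $(0,1]$ we have
$$Y\le y+\|u\|_{L^2(2B)}^2\lesssim1+(\|\nabla u\|_2^2+Y)^\vartheta,$$
and hence $Y\le C_1+C\|\nabla u\|_2^{2\vartheta}$. It follows that
$$Y'\le-2\kappa\|\nabla u\|_2^2\le-c(Y-C_1)_+^{1/\vartheta}.$$
Because $1/\vartheta>1$, this gives $Y(1)\lesssim1$ independently of $Y(0)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{Outline of the proof}

On a parabolic manifold the Dirichlet integral does not control the local $L^2$ norm, so cutting off near the center is not a bounded operation. We deal with this first.

{\bf Step 1: A perturbation of rank one.} We show that the square root property is unchanged when a term $|\ip u\phi|^2$ is added to the form. This term need not be bounded by the original form. See Subsection 4.2.

{\bf Step 2: A change on a compact set.} After Step 1, cut-offs are bounded. The error they create at low energy factors through a Hilbert--Schmidt operator, and can be summed. See Subsection 4.3.

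{\bf Step 3: Completion.} We apply these steps to $M$ and to the disjoint union of the $M_i$.

Resolvent identities were used in \cite{ghn} to prove the stability of square root domains under additive perturbations. The estimates there are inhomogeneous, so only large energies matter.

\subsection{Perturbations of rank one}

\begin{prop}\label{prank}
In the setting of Subsection \ref{s21}, let $\phi\in\mathcal H$ and put
$$\wt Lu=Lu+\ip u\phi\phi,\qquad\wt\E(u)=\E(u)+|\ip u\phi|^2.$$
Then $L$ has the square root property with respect to $\E$ if and only if $\wt L$ has it with respect to $\wt\E$.
\end{prop}

\begin{proof}
Objects with a tilde refer to $\wt L$, while $\|\cdot\|_{*,k}$ always refers to $\E$. We use Lemma \ref{lq}. Each hypothesis is symmetric under taking adjoints, so it suffices to estimate $\wt Q$ in one direction and $Q$ in the other. Assume $\phi\ne0$, and set
$$g(k)=\|\phi\|_{*,k}^2,\qquad G(k)=\ip{R_k\phi}\phi.$$
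For $f=R_k\phi$ we have $\overline{G(k)}=\fa(f,f)+k^2\|f\|^2$. Hence $\re G\sim|G|\sim g$ and $|1+G|\sim1+g$. The function $g$ is positive and non-increasing. Therefore the sets
$$I_n=\{k>0:2^n\le g(k)<2^{n+1}\},\qquad n\in\mathbb Z,$$
are intervals, possibly empty, which partition $(0,\infty)$ and move to the left as $n$ increases.

Applying $k^2+\wt L$ to $R_k\psi$ gives the Aronszajn--Krein formula
\begin{equation}\label{k1}
R_k\psi-\wt R_k\psi=\ip{R_k\psi}\phi\,\wt R_k\phi.
\end{equation}
It implies
\begin{equation}\label{k2}
R_k\phi=(1+G)\wt R_k\phi,\qquad\ip{R_k\psi}\phi=(1+G)\ip{\wt R_k\psi}\phi.
\end{equation}
We shall also use the following identity, and the same one for $\wt R_k$:
\begin{equation}\label{k3}
\frac d{dk}\ip{R_k\psi}\phi=-\frac2k\ip{kR_k\psi}{kR_k^*\phi}.
\end{equation}

{\bf From $L$ to $\wt L$.} By \eqref{Qe}, we have $Q_{I_n}(\phi)+Q^*_{I_n}(\phi)\lesssim2^{n/2}$. Then \eqref{k2} gives
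$$\wt Q_{I_n}(\phi)\lesssim\frac{2^{n/2}}{1+2^n}\le2^{-|n|/2}.$$
In particular, $\wt Q(\phi)\lesssim1$.

Let $\|\psi\|_*\le1$ and $e_n=Q_{I_n}(\psi)$, so that $\sum e_n^2\lesssim1$. We integrate \eqref{k3} from $k$ to $\infty$, where $\ip{R_k\psi}\phi$ vanishes. The Cauchy--Schwarz inequality on each $I_m$ gives
$$\sup_{k\in I_n}|\ip{R_k\psi}\phi|\lesssim\sum_{m\le n}2^{m/2}e_m.$$
By \eqref{k1},
$$\wt Q_{I_n}(\psi)\lesssim e_n+\sum_{m\le n}2^{(m-n)/2}e_m.$$
Young's convolution inequality yields $\wt Q(\psi)\lesssim1$. Finally, by the Hahn--Banach theorem, every functional bounded by $\wt\E^{1/2}$ has the form $\psi+c\phi$ with $\|\psi\|_*\le1$ and $|c|\le1$. This proves the first implication.

{\bf From $\wt L$ to $L$.} Let $\|\psi\|_*\le1$. Both $\psi$ and $\phi$ are bounded by $\wt\E^{1/2}$. Hence
$$\wt Q(\psi)+\wt Q(\phi)\lesssim1,\qquad|\ip{\wt R_k\psi}\phi|\le\wt\E(\wt R_k\psi)^{1/2}\lesssim1.$$
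By \eqref{k1} and \eqref{k2},
\begin{equation}\label{k4}
R_k\psi=\wt R_k\psi+(1+G)\ip{\wt R_k\psi}\phi\,\wt R_k\phi.
\end{equation}
So any range of $k$ on which $g$ is bounded makes a bounded contribution to $Q(\psi)$. It remains to treat the intervals $I_n$ with $n\ge0$, in the case that $g(k)\to\infty$ as $k\to0$.

Fix $k$ and let $f=R_k\phi/G(k)$. Then $\ip f\phi=1$ and $\E_k(f)\sim1/g(k)$. Since $(s^2+\wt L)f=s^2f+Lf+\phi$, we have
$$\wt R_s\phi=f-s^2\wt R_sf-\wt R_sLf,\qquad s>0.$$
The functional $Lf$ is bounded by $C\E(f)^{1/2}\wt\E^{1/2}$. Consequently,
$$\wt Q_{(0,k)}(\phi)\lesssim k\|f\|+\wt Q(Lf)\lesssim g(k)^{-1/2}.$$
The same holds for the adjoint. Thus $\wt Q_{I_n}(\phi)+\wt Q^*_{I_n}(\phi)\lesssim2^{-n/2}$.

By \eqref{LM} we have $|\ip{R_k\psi}\phi|\lesssim g(k)^{1/2}$. So \eqref{k2} shows that $\ip{\wt R_k\psi}\phi\to0$ as $k\to0$. This time we integrate \eqref{k3}, written for $\wt R_k$, from $0$ to $k$. With $\wt e_m=\wt Q_{I_m}(\psi)$ we obtain
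$$\sup_{k\in I_n}|\ip{\wt R_k\psi}\phi|\lesssim\sum_{m\ge n}2^{-m/2}\wt e_m.$$
For $n\ge0$, formula \eqref{k4} now gives
$$Q_{I_n}(\psi)\lesssim\wt e_n+\sum_{m\ge n}2^{(n-m)/2}\wt e_m,$$
which is square summable.
\end{proof}

\subsection{Changing the manifold on a compact set}

Let $X$ and $Y$ be manifolds with finitely many components. Let $K_X\subset X$ and $K_Y\subset Y$ be compact sets whose interiors meet every component. Suppose that $X\setminus K_X$ and $Y\setminus K_Y$ are identified by a measure preserving isometry, and that the coefficients of $L_X$ and $L_Y$ agree there.

In each component of $X$, choose a smooth function $\phi_j$ supported in $K_X$ with $\int\phi_j\,d\mu=1$. Put
$$\wt L_Xu=L_Xu+\sum_j\ip u{\phi_j}\phi_j,\qquad\wt\E_X(u)=\|\nabla u\|_2^2+\sum_j|\ip u{\phi_j}|^2,$$
and do the same on $Y$. By Poincar\'e's inequality, for every relatively compact open set $\Omega$,
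\begin{equation}\label{loc}
\|u\|_{H^1(\Omega)}^2\le C_\Omega\,\wt\E_X(u),
\end{equation}
and likewise on $Y$.

\begin{lem}\label{lhs}
Let $\Omega'\Subset\Omega\Subset X$ be open, and let $\mathcal N(\Omega)$ be the Hilbert space of weak solutions $h\in H^1(\Omega)$ of $L_Xh=0$. Then the restriction map $\mathcal N(\Omega)\to\mathcal N(\Omega')$ is Hilbert--Schmidt.
\end{lem}

\begin{proof}
Choose a smooth open set $U$ with $\Omega'\Subset U\Subset\Omega$. Caccioppoli's inequality gives $\|h\|_{H^1(\Omega')}\lesssim\|h\|_{L^2(U)}$ for $h\in\mathcal N(\Omega)$. So the restriction factors through the embedding $H^1(U)\to L^2(U)$. By Weyl's law, its $m$-th singular value is $O(m^{-1/N})$.

Inserting intermediate open sets, we write the restriction as a product of $N$ such maps. Its singular values are therefore $O(m^{-1})$.
\end{proof}

\begin{prop}\label{psurg}
If $\wt L_Y$ has the square root property, then so does $\wt L_X$.
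\end{prop}

\begin{proof}
We use Lemma \ref{lq}, and again the adjoint is handled in the same way. In this proof, $R_k^X$ and $R_k^Y$ are the resolvents of $\wt L_X$ and $\wt L_Y$, and dual norms refer to the corresponding forms. Let $\psi$ be a functional on $H^1(X)$ with $\|\psi\|_*\le1$, and let $u_k=R_k^X\psi$. Then
\begin{equation}\label{en}
\wt\E_X(u_k)+k^2\|u_k\|_2^2\lesssim1.
\end{equation}
We must bound $\int_0^\infty\|ku_k\|_2^2\,dk/k$.

By completeness, the distances to $K_X$ and to $K_Y$ agree on the common part. Call this function $\rho$, extended by zero, and put $\chi=\min\{1,(\rho-1)_+\}$. For a Lipschitz cut-off $\eta$, define
$$(\eta\psi)(w)=\psi(\eta w),\qquad(C_\eta u)(w)=\int\big(uA\nabla\eta\cdot\overline{\nabla w}-(A\nabla u\cdot\nabla\eta)\,\bar w\big)\,d\mu.$$
Since $\chi$ vanishes on $K_X$ and on $K_Y$,
\begin{equation}\label{tr}
\chi u_k=R_k^Y(\chi\psi)+R_k^Y(C_\chi u_k).
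\end{equation}
By \eqref{loc} on $Y$, we have $\|\chi\psi\|_*\lesssim1$. Hence the first term in \eqref{tr} satisfies the required estimate.

{\bf Low energies, $k\le1$.} By \eqref{loc} and \eqref{en}, $\|k(1-\chi)u_k\|_2\lesssim k$. Only the last term of \eqref{tr} remains.

Let $\Omega=\{1/2<\rho<3\}$. The form is coercive on $H_0^1(\Omega)$ by \eqref{loc}. Let $u^0,r_k\in H_0^1(\Omega)$ be the solutions of $L_Xu^0=\psi$ and $L_Xr_k=-k^2u_k$ in $\Omega$. Then on $\Omega$,
$$u_k=u^0+r_k+h_k,\qquad h_k\in\mathcal N(\Omega),$$
with $\|u^0\|_{H^1(\Omega)}+\|h_k\|_{H^1(\Omega)}\lesssim1$ and $\|r_k\|_{H^1(\Omega)}\lesssim k^2$.

Choose an open set $\Omega'$ with $\{1\le\rho\le2\}\subset\Omega'\Subset\Omega$. By \eqref{loc} on $Y$, we have $\|C_\chi u\|_*\lesssim\|u\|_{H^1(\Omega')}$. The functional $C_\chi u^0$ does not depend on $k$, so Lemma \ref{lq} applies to it. By \eqref{LM}, $\|kR_k^YC_\chi r_k\|_2\lesssim k^2$.

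For the harmonic part, take an orthonormal basis $\{f_m\}$ of $\mathcal N(\Omega)$. The Cauchy--Schwarz inequality gives
$$\|kR_k^YC_\chi h_k\|_2^2\le\|h_k\|_{H^1(\Omega)}^2\sum_m\|kR_k^YC_\chi f_m\|_2^2.$$
The functionals on the right no longer depend on $k$. Lemmas \ref{lq} and \ref{lhs} therefore yield
$$\int_0^1\|kR_k^YC_\chi h_k\|_2^2\,\frac{dk}k\lesssim\sum_m\|C_\chi f_m\|_*^2\lesssim\sum_m\|f_m\|_{H^1(\Omega')}^2<\infty.$$

{\bf High energies, $k\ge1$.} Write $1-\chi$ as a finite sum of Lipschitz functions $\eta$, each compactly supported in a chart in which $\mu$ is Lebesgue measure. Such charts are obtained by replacing one coordinate by a primitive of the density. Near the support of $\eta$, the operator $L_X$ coincides with a uniformly elliptic operator $L_\eta$ on $\rr^N$. This operator satisfies $(K)$ by \cite{ahlmt}. For $\eta=\chi$, take $L_\eta=\wt L_Y$.

In every case,
$$(k^2+L_\eta)(\eta u_k)=\eta\psi+\zeta_k,\qquad\zeta_k=C_\eta u_k-\sum_j\ip{u_k}{\phi_j}\eta\phi_j.$$
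In the dual norms associated with $L_\eta$, we have $\|\eta\psi\|_{*,1}\lesssim1$, and \eqref{en} gives $\|\zeta_k\|_{*,k}\lesssim1/k$. Using \eqref{Qe} for the first term and \eqref{LM} for the second, we obtain
$$\int_1^\infty\|k\eta u_k\|_2^2\,\frac{dk}k\lesssim1.$$
Summing over $\eta$ finishes the proof.
\end{proof}

\subsection{Completion of the proof}

Take $X=M$ and $Y=M_1\sqcup\cdots\sqcup M_\ell$, with $K_X=E_0$ and $K_Y=\bigcup_iK_i$. By Proposition \ref{prank}, $L$ satisfies $(K)$ if and only if $\wt L_X$ has the square root property. By Proposition \ref{psurg}, applied in both directions, this is equivalent to the square root property of $\wt L_Y=\bigoplus_i\wt L_i$. By Proposition \ref{prank} on each $M_i$, the latter is equivalent to $(K)$ for all the $L_i$. Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}

\subsection{Outline of the proof}

Fix $p\in(p_0,2)$, a non-zero bounded function $f$ with compact support, and $\lambda>0$. Put
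$$\gamma=\|f\|_p^p/\lambda^p.$$
We shall prove that
\begin{equation}\label{weak}
\mu(\{|Tf|>4\lambda\})\lesssim\gamma.
\end{equation}

{\bf Step 1: Reduction.} As in \cite{jll}, we set aside a neighborhood $F$ of the center of measure $O(\gamma)$. Outside $F$ we decompose $f$ using admissible balls only.

{\bf Step 2: The part around the center.} We cut $f\chi_F$ into annuli. Proposition \ref{pnear} handles each annulus in $L^q$ for some $q<p$, and the resulting sum is geometric.

{\bf Step 3: The part away from the center.} We follow the doubling theory of \cite{cd99,bk,hm}. The tails that reach the center can be summed because the center of every selected ball has $v\ge\gamma$. This observation is also from \cite{jll}.

\subsection{Reduction}

By Lemma \ref{lg}(i), we can fix $C_2\ge1$ such that $\mu(B(x,|x|/100))\ge v(x)/C_2$ for all $x$. Set
$$F=\{x:v(x)\le C_2\gamma\},\qquad F^*=\bigcup_{x\in F}B(x,|x|/2).$$
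These sets may be empty. By Lemma \ref{lg}(ii), $\mu(F^*)\lesssim\gamma$.

Let $O$ be the set of $x\notin F$ for which the mean of $|f|^p$ over some admissible ball $B(x,s)$ exceeds $\lambda^p$. Such a ball has measure less than $\gamma$, so $s<|x|/100$. For each $x\in O$, choose such a radius $s_x$ that exceeds half the supremum of all of them. These radii are bounded, because the balls meet the support of $f$.

Vitali's lemma gives disjoint balls $B(x_k,s_{x_k})$ such that the balls $B_k=B(x_k,r_k)$, $r_k=5s_{x_k}$, cover $O$. By construction and Lemma \ref{lg}(i),
\begin{equation}\label{cz}
\begin{gathered}
r_k\le|x_k|/20,\qquad v(x_k)\ge\gamma,\\
\int_{B_k}|f|^p\,d\mu\le\lambda^p\mu(B_k),\qquad\sum_k\mu(2B_k)\lesssim\sum_k\mu(\tfrac15B_k)\le\gamma.
\end{gathered}
\end{equation}
Let $b_k$ be the restriction of $f$ to $B_k\setminus(F\cup B_1\cup\cdots\cup B_{k-1})$, and write
$$f=f\chi_F+f_0+\sum_kb_k.$$
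The series converges in $L^2$. By Lebesgue's differentiation theorem, $|f_0|\le\lambda$ almost everywhere. Hence $(K)$ gives
\begin{equation}\label{e1}
\|Tf_0\|_2^2\lesssim\lambda^{2-p}\|f\|_p^p=\lambda^2\gamma.
\end{equation}

\subsection{The part around the center}

\begin{prop}\label{e2}
Let $p_0<q<p$. Then $\|T(f\chi_F)\|_{L^q(M\setminus F^*)}\lesssim\lambda\gamma^{1/q}$.
\end{prop}

\begin{proof}
Let $f_\alpha=f\chi_{F\cap W_\alpha}$, with $W_\alpha$ as in Lemma \ref{lg}(ii). This function is supported in $\{|x|\le C\sigma_\alpha\}$, at distance at least $c\sigma_\alpha$ from $M\setminus F^*$. We use Lemma \ref{ldg} for $t\le C^2\sigma_\alpha^2$ and Proposition \ref{pnear} for larger $t$. This gives
$$\|Tf_\alpha\|_{L^q(M\setminus F^*)}\lesssim\|f_\alpha\|_q\int_0^\infty\min\Big\{e^{-c\sigma_\alpha^2/t},\big(\sigma_\alpha/\sqrt t\big)^\epsilon\Big\}\frac{dt}t\lesssim\|f_\alpha\|_q.$$
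By H\"older's inequality, $\|f_\alpha\|_q\lesssim v_\alpha^{1/q-1/p}\|f\|_p$. Moreover, $f_\alpha=0$ unless $v_\alpha\lesssim\gamma$. Summing with Lemma \ref{lg}(ii), we obtain the bound $C\gamma^{1/q-1/p}\|f\|_p=C\lambda\gamma^{1/q}$.
\end{proof}

\subsection{The part away from the center}

\begin{lem}\label{lsum}
Let $1<q\le2$. Suppose that
$$\|h_k\|_{L^q(S_j(B_k))}\lesssim4^{-jD}\lambda\,\mu(B_k)^{1/q},\qquad\forall\,k,\ \forall\,j\ge0.$$
Then $\big\|\sum_k|h_k|\big\|_q\lesssim\lambda\gamma^{1/q}$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the uncentered maximal operator over the balls $B(y,s)$ with $s\le|y|/6$. It is of weak type $(1,1)$, by Lemma \ref{lg}(i) and Vitali's lemma. Let $\|u\|_{q'}=1$ and $\Phi=\mathcal M(|u|^{q'})+\gamma^{-1}$. We claim that
$$\int_{2^{j+1}B_k}|u|^{q'}\,d\mu\lesssim2^{jD}\mu(B_k)\inf_{B_k}\Phi.$$
If $2^{j+1}r_k\le|x_k|/6$, this follows from Lemma \ref{lg}(i). Otherwise, \eqref{cz} and the same lemma give
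$$\gamma\le v(x_k)\lesssim(|x_k|/r_k)^D\mu(B_k)\lesssim2^{jD}\mu(B_k),$$
so the right side of the claim is bounded below by a positive constant. The claim follows.

We now apply H\"older's inequality on each $S_j(B_k)$ and sum over $j$. This gives
$$\int\sum_k|h_k||u|\,d\mu\lesssim\lambda\sum_k\mu(B_k)\inf_{B_k}\Phi^{1/q'}\lesssim\lambda\int_{\bigcup_k\frac15B_k}\Phi^{1/q'}\,d\mu\lesssim\lambda\gamma^{1/q}.$$
The last step is Kolmogorov's inequality on a set of measure at most $\gamma$.
\end{proof}

\begin{prop}\label{e3}
We have $\mu(\{|T\sum_kb_k|>2\lambda\})\lesssim\gamma$.
\end{prop}

\begin{proof}
Fix an integer $n\ge D$, and write $b_k=b_k'+b_k''$ with $b_k''=(1-e^{-r_k^2L})^nb_k$.

The function $b_k'$ is a linear combination of the $e^{-mr_k^2L}b_k$, $1\le m\le n$. By Proposition \ref{pfar} and \eqref{cz}, Lemma \ref{lsum} applies to $h_k=b_k'$ with $q=2$. So $\sum_kb_k'$ converges in $L^2$, and $(K)$ gives
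$$\Big\|T\sum_kb_k'\Big\|_2^2\lesssim\lambda^2\gamma.$$

Outside $2B_k$ we have $Tb_k''=\int_0^\infty\omega_k(t)\nabla e^{-tL}b_k\,dt$, where
$$\omega_k(t)=\frac1{\sqrt\pi}\sum_{m=0}^n(-1)^m\binom nm\frac{\chi_{\{t>mr_k^2\}}}{\sqrt{t-mr_k^2}}.$$
For $t>(n+1)r_k^2$, this is an $n$-th difference of $t^{-1/2}$, so $|\omega_k(t)|\lesssim r_k^{2n}t^{-n-1/2}$. By Lemma \ref{ldg}, for $j\ge1$,
$$\|Tb_k''\|_{L^p(S_j(B_k))}\lesssim\|b_k\|_p\int_0^\infty|\omega_k(t)|\,e^{-c4^jr_k^2/t}\frac{dt}{\sqrt t}\lesssim4^{-jn}\lambda\,\mu(B_k)^{1/p}.$$
Lemma \ref{lsum}, with $q=p$ and $h_k=\chi_{M\setminus2B_k}|Tb_k''|$, now yields
$$\Big\|\sum_kTb_k''\Big\|_{L^p(M\setminus\bigcup_k2B_k)}\lesssim\lambda\gamma^{1/p}.$$
Since $\sum_k\mu(2B_k)\lesssim\gamma$, Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Completion of the proof}

The bound $\mu(F^*)\lesssim\gamma$, together with \eqref{e1} and Propositions \ref{e2} and \ref{e3}, gives \eqref{weak}. Thus $T$ is of weak type $(p,p)$ for every $p\in(p_0,2)$. By Marcinkiewicz interpolation, it is bounded on $L^p(M)$ in the same range. If $A$ is $p$-elliptic, it is also $p_0$-elliptic for some $p_0\in(1,p)$, and Lemma \ref{lp} supplies \eqref{G}. Theorem \ref{t2} is proved. \qed

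\begin{proof}[Proof of Corollary \ref{c}]
Extend $A$ from $E_i$ to $M_i$ by the identity. The resulting operator $L_i$ satisfies $(K)$, by \cite{bem} for the groups and by \cite{cr} for the weights. Conditions $(D)$ and $(UE)$ hold by \cite{vsc} for the groups. For the weights they follow from doubling and the Poincar\'e inequality \cite{fks,sc}. Now apply Theorems \ref{t1} and \ref{t2}.
\end{proof}

\section{Proof of Theorem \ref{t3}}

Let $M=\rr\times\mathbb S^1$, with coordinates $(\tau,\theta)$, metric $\varrho^2(d\tau^2+d\theta^2)$ and measure $d\mu=e^{2\beta\tau}\varrho^2\,d\tau\,d\theta$. Here $\varrho=\varrho(\tau)$ is smooth and positive, and $\varrho=e^{|\tau|}$ for $|\tau|\ge1$. The substitution $|x|=e^{|\tau|}$, with the Euclidean norm, shows that $M=M_+\#M_-$.

Define $a\in(0,1)$ by $\sqrt{1-a^2}=2/p_*-1$. In the orthonormal frame $(\varrho^{-1}\partial_\tau,\varrho^{-1}\partial_\theta)$, let
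$$A=P(I+iaJ)P,\qquad P=\begin{pmatrix}1&0\\0&a\beta\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
This matrix is Hermitian and positive definite. Matrices of the form $I+iaJ$ are standard test cases for $p$-ellipticity \cite{cm,cdr}.

{\bf The range of $p$-ellipticity.} Write $P\xi=\xi'+i\xi''$ with $\xi',\xi''$ real, and let $s=1-2/p$. Then
$$\re\big(A\xi\cdot\overline{(\xi+s\bar\xi)}\big)=(1+s)|\xi'|^2+(1-s)|\xi''|^2+2a\,J\xi'\cdot\xi''.$$
This is positive definite exactly when $a^2<1-s^2$. For $p\le2$, that means $p>p_*$.

{\bf Reduction to an ordinary differential operator.} The operator $L$ commutes with rotations in $\theta$. For $w\in C_c^\infty(\rr)$ and $Uw=e^{-\beta\tau}w(\tau)e^{i\theta}$, an integration by parts gives
$$\|Uw\|_2^2=2\pi\int|w|^2\varrho^2\,d\tau,\qquad\fa(Uw,Uw)=2\pi\int\big(|w'|^2+\nu^2|w|^2\big)\,d\tau,$$
where $\nu=\beta\sqrt{1-a^2}$. Hence $R_kU=U(k^2+H)^{-1}$, where $H=\varrho^{-2}(-\partial_\tau^2+\nu^2)$ acts in $L^2(\varrho^2d\tau)$. The resolvent of $H$ preserves positivity.

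{\bf The lower bound.} Let $1<p<p_*$, and choose $\nu_1$ with $\nu<\nu_1<\beta(2/p-1)$. For large $n$ put $R=e^n$, and let $h$ be the indicator function of $[-n-1,-n]$. The function $w_k=(k^2+H)^{-1}h$ is non-negative and solves
$$-w_k''+(\nu^2+k^2\varrho^2)w_k=\varrho^2h.$$
If $k\le c/R$ with $c$ small, then $\nu^2+k^2\varrho^2\le\nu_1^2$ on $[-n-2,n+2]$. We compare $w_k$ with the solution of the Dirichlet problem for $-\partial_\tau^2+\nu_1^2$ on this interval. For $\tau\in[n,n+1]$, the maximum principle gives
$$w_k(\tau)\ge\int_{-n-1}^{-n}\frac{\sinh(\nu_1(n+2-\tau))\,\sinh(\nu_1(n+2+\tau'))}{\nu_1\sinh(\nu_1(2n+4))}\,\varrho(\tau')^2\,d\tau'\gtrsim R^{2-2\nu_1}.$$

Let $f=Uh$. We use the formula $T=\frac2\pi\int_0^\infty\nabla R_k\,dk$ and keep only the angular component. On the set $\{n\le\tau\le n+1\}$,
$$|Tf|\ge\frac2\pi\,\varrho^{-1}e^{-\beta\tau}\int_0^\infty w_k\,dk\gtrsim R^{-\beta-2\nu_1}.$$
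This set has measure $\sim R^{2+2\beta}$, while $\|f\|_p\sim R^{\beta+(2-2\beta)/p}$. Therefore
$$\frac{\|Tf\|_p}{\|f\|_p}\gtrsim R^{\,2\beta(2/p-1)-2\nu_1}\longrightarrow\infty\qquad\text{as }n\to\infty.$$
Theorem \ref{t3} is proved. \qed

\end{document}
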